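# A finite-sample Wilks theorem for convex models: thresholds for optimized e-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_1(\lambda),\dots,f_n(\lambda)$ be independent e-variables that are concave in a $d$-dimensional parameter, and let $L_n=\sup_\lambda\prod_i f_i(\lambda)$. Examples are the maximized likelihood ratio of any convex model, the $\mathrm{KL}_{\inf}$ statistic for $d$ moment conditions, and the best weighted combination of e-values in hindsight. With no further assumption, we prove that $\mathbb E L_n^\theta\le(1-\theta)^{-d}$ for all $n$ and all $\theta\in(0,1)$. So $L_n$ has an explicit rejection threshold that does not depend on $n$, and no sample splitting is needed. We then show that the worst case of $\mathbb EL_n^\theta$ equals $(1-\theta)^{-d/2}$, its value under Wilks' $\chi^2_d$ limit, up to a factor depending only on $d$. For i.i.d. data we also give an anytime-valid threshold with the optimal iterated-logarithm constant.

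## 1. The problem and previous results

An e-variable is a nonnegative random variable with mean at most $1$ under the null hypothesis. The following setting is used throughout.

**Definition.** Let $d\ge1$, and let $\Lambda$ be a nonempty convex set of dimension at most $d$, identified with a subset of $\mathbb R^d$. A *concave family* is a sequence of independent random functions $f_1,\dots,f_n:\Lambda\to[0,\infty)$ such that each $f_i$ is concave and $\mathbb Ef_i(\lambda)\le1$ for every $\lambda\in\Lambda$. We write
$$L_n=\sup_{\lambda\in\Lambda}\prod_{i=1}^nf_i(\lambda),\qquad \ell_n=\log L_n .$$

The product is an e-variable for each fixed $\lambda$, but its supremum is not. We ask which rejection threshold is valid when $\lambda$ is fitted on the same data that are used for testing.

In regular models, Wilks' theorem [20] gives $2\ell_n\to\chi^2_d$ in distribution. The convergence is not uniform, and it fails at boundary points such as a zero mixture weight. Universal inference [19] restores finite-sample validity by splitting the sample. The best previous finite-sample results for the unsplit statistic that I know of are the following.

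* **Comonotonic families.** Blier-Wong and Wang [4] showed that a supremum of comonotonic e-variables keeps the threshold $1/\alpha$. They used this to avoid sample splitting. All members of the family must be increasing functions of one statistic.
* **One parameter.** Ming, Ramdas, Shen, Wang and Waudby-Smith [15] proved $\mathbb P(L_n\ge t)\le1/t$ for $f_i(\lambda)=1-\lambda+\lambda E_i$, $\lambda\in[0,1]$. This settled conjectures of Wang–Zhao and Gaffke. Their first-passage argument uses a one-dimensional ordering.
* **The multinomial model.** R. Agrawal [1] proved $\mathbb EL_n^\theta\le(1-\theta)^{-d}$ for the multinomial with $d+1$ cells, by reduction to binomials. Guo and Richardson [12] refined this.
* **General dimension.** Regret bounds give the threshold $\log(1/\alpha)+\frac d2\log n+O_d(1)$ for $\ell_n$ when the $f_i$ are affine on a simplex [9]. For concave $f_i$ they give $\log(1/\alpha)+d\log n+O_d(1)$ [2, 13]. The $\log n$ term cannot be removed from the regret [16].
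* **Empirical-process bounds.** The results in [6, 18, 21] cover other models, under entropy, boundedness or smoothness conditions.

## 2. Results

Put $\Psi_d(s)=(es/d)^de^{-s}$ for $s\ge d$.

**Theorem 1 (a universal threshold).** For every concave family and every $\theta\in(0,1)$,
$$\mathbb EL_n^\theta\le(1-\theta)^{-d}.$$
Consequently $\mathbb P(\ell_n\ge s)\le\Psi_d(s)$ for $s\ge d$, and
$$\mathbb P\big(\ell_n\ge d+\sqrt{2dx}+x\big)\le e^{-x}\qquad(x\ge0).$$

Thus the exponential moments of $2\ell_n$ never exceed those of $\chi^2_{2d}$. Up to a constant factor, the number of degrees of freedom can be reduced to that in Wilks' theorem.

**Theorem 2 (the sharp number of degrees of freedom).** For each $d$ there is $C_d<\infty$ such that, for all $\theta\in(0,1)$,
$$(1-\theta)^{-d/2}\ \le\ \sup\ \mathbb EL_n^\theta\ \le\ C_d\,(1-\theta)^{-d/2}.$$
The supremum is over all $n$ and all concave families of dimension at most $d$. Moreover, for nonincreasing $\varphi:[0,\infty)\to[0,\infty)$,
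$$\sup\ \mathbb E\big[L_n\,\varphi(\ell_n^+)\big]<\infty\iff\int_1^\infty\varphi(s)s^{d/2-1}\,ds<\infty .$$

For example, $L_n/(1+\log^+L_n)^\gamma$ is an e-variable up to a constant depending only on $(d,\gamma)$ if and only if $\gamma>d/2$.

**Corollary 3 (the optimal threshold).** Let $s^*(d,\alpha)$ be the infimum of those $s$ for which $\mathbb P(\ell_n\ge s)\le\alpha$ for all $n$ and all concave families of dimension at most $d$. With $x=\log(1/\alpha)$,
$$x+d\log2\ \le\ s^*(d,\alpha)\ \le\ x+d+\sqrt{2dx}.$$
For fixed $d$ and $\alpha\to0$,
$$x+\big(\tfrac d2-1\big)\log x-O_d(1)\ \le\ s^*(d,\alpha)\ \le\ x+\tfrac d2\log x+O_d(1).$$

**Theorem 4 (anytime validity).** Let $f_1,f_2,\dots$ be an i.i.d. concave family, and let $\alpha\in(0,1)$. For $j\ge0$ put
$$w_j=\frac1{\log_2(j+2)}-\frac1{\log_2(j+3)},\qquad s_j=\min\{s\ge d+1:(s+1)\Psi_d(s-1)\le\alpha w_j\}.$$
Then
$$\mathbb P\big(\exists n\ge1:\ \ell_n\ge s_{\lfloor\log n\rfloor}\big)\le\alpha .$$
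Moreover $s_{\lfloor\log n\rfloor}\sim\log\log n$, so $\limsup_n\ell_n/\log\log n\le1$ almost surely. The constant $1$ is optimal.

To my knowledge these results are new. Theorem 1 extends the multinomial inequality of [1] to every concave family with the same constant. It removes the $\log n$ term in every dimension, as [15] did for one parameter. In that one-parameter case the bound of [15] remains sharper.

The table compares thresholds for $\ell_n$ at $\alpha=0.05$. Its last row adds to $\log(1/\alpha)$ the asymptotic minimax regret on the simplex, $\frac d2\log\frac n{2\pi}+\log\frac{\pi^{(d+1)/2}}{\Gamma((d+1)/2)}$.

| | $d=2$ | $d=5$ | $d=10$ | $d=50$ |
|---|---|---|---|---|
| Wilks limit (no finite-sample guarantee) | 3.0 | 5.5 | 9.2 | 33.8 |
| Theorem 1, solving $\Psi_d(s)=\alpha$ (every $n$) | 7.7 | 12.7 | 19.9 | 69.4 |
| Regret method at $n=10^4$ | 12.2 | 24.2 | 42.2 | 160 |

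Sections 3–5 contain the proofs, and Section 6 gives statistical consequences.

## 3. Proof of Theorem 1

**Reduction to finite sets.** Let $v\in\Lambda$, let $\lambda$ lie in the relative interior $\operatorname{ri}\Lambda$, and let $t\in(0,1]$. Then $(1-t)v+t\lambda\in\operatorname{ri}\Lambda$, and $f_i((1-t)v+t\lambda)\ge(1-t)f_i(v)$. Also, concave functions are continuous on $\operatorname{ri}\Lambda$. Hence $L_n$ equals the supremum over a fixed countable dense subset of $\operatorname{ri}\Lambda$, and in particular it is measurable.

By monotone convergence, it suffices to prove the upper bounds on $\mathbb EL_n^\theta$ in Theorems 1 and 2 with the supremum restricted to a finite set $F\subset\operatorname{ri}\Lambda$. Put $K=\operatorname{conv}F$. Each $f_i$ is continuous on $K$.

**An auxiliary e-variable.** Let $\pi$ be the uniform probability measure on $K$. For $A\subset[n]=\{1,\dots,n\}$ define
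$$f_A=\prod_{i\in A}f_i,\qquad Z(A)=\int f_A\,d\pi,\qquad W_A=\frac{Z([n])}{Z(A^c)},$$
with $W_A=0$ if $Z(A^c)=0$. By independence and Tonelli's theorem,
$$\mathbb E\big[Z([n])\mid (f_i)_{i\notin A}\big]=\int f_{A^c}(\lambda)\,\mathbb Ef_A(\lambda)\,d\pi(\lambda)\le Z(A^c).$$
Hence $\mathbb EW_A\le1$. The weights $b_A=\theta^{|A|}(1-\theta)^{n-|A|}$ sum to $1$, so
$$W=\sum_Ab_AW_A\quad\text{satisfies}\quad\mathbb EW\le1 .$$
The variable $W$ is a split Bayes factor averaged over random splits, in the spirit of [3, 19]. It is needed only in the proof.

**A pathwise inequality.** We claim that
$$(1-\theta)^d\,f_{[n]}(v)^\theta\le W\qquad\text{for every }v\in K.\tag{1}$$
We may assume $f_{[n]}(v)>0$. Then every $Z(A)$ is positive, by continuity.

As in the analysis of universal portfolios [5, 13], we shrink $K$ towards $v$. The map $\lambda\mapsto\theta v+(1-\theta)\lambda$ sends $K$ into itself, and it multiplies volume by $(1-\theta)^{\dim K}\ge(1-\theta)^d$. By concavity,
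$$Z([n])\ge(1-\theta)^d\int\prod_{i=1}^n\big(\theta f_i(v)+(1-\theta)f_i(\lambda)\big)\,d\pi(\lambda)=(1-\theta)^d\sum_Ab_A\,f_A(v)\,Z(A^c).$$
The classical argument keeps only the term $A=[n]$. That requires $1-\theta$ of order $1/n$ and produces the $d\log n$ regret. We keep all the terms. Divide by $Z([n])$ and apply the weighted AM–GM inequality twice:
$$(1-\theta)^{-d}\ge\sum_Ab_A\frac{f_A(v)}{W_A}\ge\frac{\prod_Af_A(v)^{b_A}}{\prod_AW_A^{b_A}}\ge\frac{f_{[n]}(v)^\theta}{W}.$$
The last step also uses $\sum_{A\ni i}b_A=\theta$. This proves (1).

Taking the supremum over $v$ and then expectations gives $\mathbb EL_n^\theta\le(1-\theta)^{-d}$.

**Tails.** For $s>d$, Markov's inequality with $\theta=1-d/s$ gives $\mathbb P(\ell_n\ge s)\le\Psi_d(s)$. The case $s=d$ is trivial. Now let $y=\sqrt{2x/d}$ and $s=d(1+y+y^2/2)=d+\sqrt{2dx}+x$. Since $\log(s/d)\le y$,
$$-\log\Psi_d(s)=s-d-d\log(s/d)\ge dy^2/2=x.\qquad\blacksquare$$

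*Remark.* The proof uses independence only through $\mathbb E[f_A(\lambda)\mid(f_i)_{i\notin A}]\le1$. So Theorem 1 also holds under the co-validity condition of [15], namely $\mathbb E[f_i(\lambda)\mid(f_j)_{j\ne i}]\le1$ for all $i$ and $\lambda$.

## 4. Proof of Theorem 2 and Corollary 3

Below, $C_d$ denotes a constant that depends only on $d$ and may change from line to line. All balls are closed.

We first replace the concave family by an affine family of likelihood ratios. We then show that a Hellinger ball of radius $R$ in such a family is covered by $C_dR^d$ unit balls. A plain volume argument gives only $C_dR^{2d}$, and this difference is what turns $d$ into $d/2$. Finally we bound the contribution of each unit ball.

### 4.1 Reduction to affine families

Let $F$ and $K=\operatorname{conv}F$ be as in Section 3. The next lemma is a finite-dimensional version of Strassen's argument for integrals of sublinear functionals [17].

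**Lemma 5.** Let $\varepsilon>0$. For each $i$ there is a random affine function $g_i:K\to[0,\infty)$, measurable with respect to $f_i$, such that $\mathbb Eg_i\equiv1$ on $K$ and $f_i\le(1+\varepsilon)g_i$ on $F$.

*Proof.* Let $\mathcal A$ be the finite-dimensional space of affine functions on $K$. Call a random element $g$ of $\mathcal A$ a *majorant* if it is integrable, measurable with respect to $f_i$, and satisfies $g\ge f_i$ on $F$. Majorants are nonnegative on $K$. The constant function $M=\max_Ff_i$ is a majorant.

The set $\mathcal C\subset\mathcal A$ of means of majorants is convex. It is stable under adding nonnegative affine functions. It suffices to show that the constant function $1+\varepsilon$ lies in $\mathcal C$.

Suppose it does not. Then some nonzero linear functional $\xi$ on $\mathcal A$ satisfies $\xi\ge\xi(1+\varepsilon)$ on $\mathcal C$. By stability, $\xi$ is nonnegative on nonnegative affine functions. It is therefore a positive multiple of evaluation at some $\lambda\in K$. So $\mathbb Eg(\lambda)\ge1+\varepsilon$ for every majorant $g$.

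On the other hand, linear programming duality and concavity give
$$\min\{a(\lambda):a\in\mathcal A,\ a\ge f_i\text{ on }F\}=\max\Big\{\sum_{v\in F}t_vf_i(v):t_v\ge0,\ \sum t_v=1,\ \sum t_vv=\lambda\Big\}\le f_i(\lambda).$$
Let $a_1,a_2,\dots$ be dense in $\mathcal A$. Among those of $M,a_1,\dots,a_m$ that dominate $f_i$ on $F$, let $g^{(m)}$ be the first with the least value at $\lambda$. Then $g^{(m)}$ is a majorant, $0\le g^{(m)}(\lambda)\le M$, and $\lim_mg^{(m)}(\lambda)\le f_i(\lambda)$. Dominated convergence gives $\lim_m\mathbb Eg^{(m)}(\lambda)\le1$, a contradiction. $\square$

### 4.2 Covering numbers

The following volume argument appears for Hellinger distances in [8], and in a related form in [10].

**Lemma 6.** Let $\varrho$ be a pseudometric on a convex set $B$ of dimension at most $d$. Suppose that $\varrho(x,\cdot)^2$ is convex for each $x$, and that $\varrho\le\Delta$. If $0<r\le\Delta$, then every subset of $B$ with pairwise distances greater than $r$ has at most $(2\Delta/r)^{2d}$ points. Hence every subset of $B$ is covered by that many $r$-balls centred in the subset.

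*Proof.* Let $N$ be a finite set with pairwise distances greater than $r$. Put $B'=\operatorname{conv}N$ and $\tau=(r/2\Delta)^2$. For $x\in N$, the set $x+\tau(B'-x)$ lies in $B'$. By convexity it lies within distance $\sqrt\tau\Delta=r/2$ of $x$. These sets are therefore disjoint, and comparing volumes gives $|N|\tau^d\le1$. A maximal separated set gives the covering. $\square$

The function $b\mapsto(\sqrt a-\sqrt b)^2$ is convex. So Lemma 6 applies to Hellinger distances. It also applies to the following version of Dubiner's metric [11] on a compact convex set $B$:
$$D(x,y)=\sup\big\{|\sqrt{a(x)}-\sqrt{a(y)}|:\ a:B\to[0,1]\text{ affine}\big\}.$$
The next estimate is essentially due to Dai and Prymak [10]. We include a short proof that follows their strategy of fast-decreasing polynomials.

**Lemma 7.** Let $\dim B\le d$ and $0<\varepsilon\le1$. If $N\subset B$ has pairwise $D$-distances greater than $\varepsilon$, then $|N|\le C_d\varepsilon^{-d}$.

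*Proof.* **Step 1.** Fix $x\in B$, an affine function $a:B\to[0,1]$ and an integer $m\ge1$. We construct a polynomial $P$ of degree at most $2m$ such that, for all $y\in B$,
$$P(x)=1,\qquad0\le P(y)\le1,\qquad P(y)\le\frac2{m^2\big(\sqrt{a(y)}-\sqrt{a(x)}\big)^2}.\tag2$$
Write $a(y)=\sin^2t$ and $a(x)=\sin^2t_0$ with $t,t_0\in[0,\pi/2]$. The Fejér kernel $J(t)=\big(\frac{\sin mt}{m\sin t}\big)^2$ is an even trigonometric polynomial in $2t$ of degree $m-1$. It satisfies $0\le J\le1=J(0)$. Set
$$P=1-\big(1-J(t-t_0)\big)\big(1-J(t+t_0)\big).$$
This expression is even in $t$, so it is a polynomial of degree at most $2m$ in $\cos2t=1-2a(y)$. The first two properties in (2) are clear. The third follows from $P\le J(t-t_0)+J(t+t_0)$ and
$$\sin(t+t_0)\ge|\sin(t-t_0)|\ge|\sin t-\sin t_0|.$$

**Step 2.** The set $N$ is finite by Lemma 6. Fix $x\in N$. For $j\ge0$ put
$$r_j=2^j\varepsilon,\qquad N_j=\{y\in N:r_j<D(x,y)\le2r_j\}.$$
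We consider only nonempty $N_j$, and for these $r_j<1$. Apply Lemma 6 to the $D$-ball of radius $2r_j$ about $x$, which is convex. It shows that $|N_j|\le2^{2d(j+3)}$. It also shows that $N_j$ is covered by at most $32^{2d}$ balls of radius $r_j/4$ with centres in $N_j$.

For each centre $z$, choose $a$ with $|\sqrt{a(z)}-\sqrt{a(x)}|>r_j$. Then $|\sqrt{a(y)}-\sqrt{a(x)}|>3r_j/4$ on the ball about $z$. With $m=\lceil3/r_j\rceil\le4/r_j$, the polynomial in (2) is at most $1/2$ on that ball.

Let $Q_j$ be the product of these polynomials over all centres. Then $Q_j(x)=1$, $0\le Q_j\le1$ on $B$, $Q_j\le1/2$ on $N_j$, and $\deg Q_j\le C_d2^{-j}/\varepsilon$. Define
$$P_x=\prod_jQ_j^{\,2d(j+3)+j+2}.$$
Then $\deg P_x\le C_d/\varepsilon$, $P_x(x)=1$, and
$$\sum_{y\in N\setminus\{x\}}P_x(y)\le\sum_{j\ge0}2^{-j-2}=\tfrac12 .$$
The matrix $(P_x(y))_{x,y\in N}$ is strictly diagonally dominant, so the $P_x$ are linearly independent. They are polynomials in at most $d$ variables of degree at most $C_d/\varepsilon$. Hence $|N|\le(1+C_d/\varepsilon)^d$. $\square$

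We use two standard facts about a compact convex set $B$ of dimension $k\le d$.

* **(F1)** For any $c\in B$ there are $v_1,\dots,v_k\in B$ such that every $\lambda\in B$ equals $c+\sum_j\beta_j(v_j-c)$ with all $|\beta_j|\le1$. To see this, maximize $|\det(v_1-c,\dots,v_k-c)|$ and use Cramer's rule.
* **(F2)** If $c$ is the centroid of $B$, then $-(B-c)\subset d(B-c)$ (Minkowski–Radon). Hence every nonnegative affine function $g$ on $B$ satisfies $g\le(d+1)g(c)$.

Take $g_1,\dots,g_n$ from Lemma 5. They are independent. Define
$$\rho(\lambda,\lambda')^2=\sum_i\mathbb E\big(\sqrt{g_i(\lambda)}-\sqrt{g_i(\lambda')}\big)^2,\qquad r(\lambda)^2=\sum_i\mathbb E\big(\sqrt{g_i(\lambda)}-1\big)^2 .$$
Both are distances in the same $L^2$ space, so the triangle inequality applies to them jointly. The functions $\rho(\lambda,\cdot)^2$ and $r^2$ are continuous and convex on $K$.

**Lemma 8.** Let $B\subset K$ be compact and convex, with $\rho$-diameter at most $R$, where $R\ge1$. Then $B$ is covered by at most $C_dR^d$ $\rho$-balls of radius $1$.

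*Proof.* Fix $i$ and an outcome. Let $M_i$ and $m_i$ be the maximum and minimum of $g_i$ on $B$. Write $g_i=m_i+(M_i-m_i)a$, where $a:B\to[0,1]$ is affine. Then $g_i\ge M_ia$. Using $|\sqrt p-\sqrt q|=|p-q|/(\sqrt p+\sqrt q)$, we obtain
$$\big|\sqrt{g_i(\lambda)}-\sqrt{g_i(\lambda')}\big|\le H_i\,D(\lambda,\lambda'),\qquad H_i=\frac{M_i-m_i}{\sqrt{M_i}},$$
with $H_i=0$ if $M_i=0$. By (F1), applied with any $c\in B$,
$$M_i-m_i\le2\sum_j|g_i(v_j)-g_i(c)|\le4\sqrt{M_i}\sum_j\big|\sqrt{g_i(v_j)}-\sqrt{g_i(c)}\big|.$$
Minkowski's inequality gives $(\sum_i\mathbb EH_i^2)^{1/2}\le4dR$. So $\rho\le4dR\cdot D$ on $B$. Now apply Lemma 7 to a maximal separated set with $\varepsilon=1/(4dR)$. $\square$

### 4.3 The contribution of one ball

Write $G(\lambda)=\prod_ig_i(\lambda)$ and $u=1-\theta$.

**Lemma 9.** Let $B\subset K$ be compact and convex, with $\rho$-diameter at most $2$ and centroid $c$. If $0<u\le1/4$, then
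$$\mathbb E\sup_BG^\theta\le C_d\,e^{-u\,r(c)^2}.$$

*Proof.* Let $\mathbb Q$ be the probability measure with $d\mathbb Q=G(c)\,d\mathbb P$. The $g_i$ remain independent under $\mathbb Q$. By (F2), $g_i\le(d+1)g_i(c)$ on $B$. In particular $g_i$ vanishes on $B$ whenever $g_i(c)=0$.

Take $v_1,\dots,v_k$ from (F1), and put $z_{ij}=g_i(v_j)/g_i(c)-1$. Then $\mathbb E_{\mathbb Q}z_{ij}=0$ and
$$\sum_i\mathbb E_{\mathbb Q}z_{ij}^2\le(1+\sqrt{d+1})^2\rho(v_j,c)^2\le C_d .$$
Consider the random polynomial $\Phi(\zeta)=\prod_i(1+\sum_j\zeta_jz_{ij})$ on $\mathbb C^k$. On the torus $|\zeta_1|=\dots=|\zeta_k|=2$,
$$\mathbb E_{\mathbb Q}|\Phi(\zeta)|^2=\prod_i\Big(1+\mathbb E_{\mathbb Q}\Big|\sum_j\zeta_jz_{ij}\Big|^2\Big)\le\exp\Big(4k\sum_{i,j}\mathbb E_{\mathbb Q}z_{ij}^2\Big)\le C_d .$$
Let $T=\sup_BG/G(c)\ge1$. By (F1), $T$ is at most the supremum of $|\Phi|$ on the unit polydisc. By Cauchy's formula, this supremum is at most $2^k$ times the average of $|\Phi|$ over the torus. Hence $\mathbb E_{\mathbb Q}T^2\le C_d$.

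Apply the Cauchy–Schwarz inequality, and then Jensen's inequality with $4u\le1$:
$$\mathbb E\sup_BG^\theta=\mathbb E_{\mathbb Q}\big[T^\theta G(c)^{-u}\big]\le C_d\big(\mathbb E_{\mathbb Q}G(c)^{-2u}\big)^{1/2}\le C_d\big(\mathbb E_{\mathbb Q}G(c)^{-1/2}\big)^{2u}.$$
Finally,
$$\mathbb E_{\mathbb Q}G(c)^{-1/2}=\prod_i\mathbb E\sqrt{g_i(c)}=\prod_i\Big(1-\tfrac12\mathbb E\big(\sqrt{g_i(c)}-1\big)^2\Big)\le e^{-r(c)^2/2}.\qquad\square$$

### 4.4 Completing the proofs

**Upper bound in Theorem 2.** If $u>1/4$, Theorem 1 gives $\mathbb EL_n^\theta\le4^d$. So let $u\le1/4$. Apply Lemma 5 with $\varepsilon=1/n$, which gives $\max_Ff_{[n]}\le e\sup_KG$.

For $j\ge0$, the set $K_j=\{\lambda\in K:r(\lambda)\le2^j\}$ is compact and convex, and its $\rho$-diameter is at most $2^{j+1}$. By Lemma 8 it is a union of at most $C_d2^{jd}$ compact convex sets of diameter at most $2$.

For $j\ge1$, keep only those sets that meet $K_j\setminus K_{j-1}$. Together with the sets for $j=0$, they still cover $K$. For $j\ge3$ their centroids satisfy $r(c)\ge2^{j-1}-2\ge2^{j-2}$. By Lemma 9,
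$$\mathbb E\sup_KG^\theta\le C_d+C_d\sum_{j\ge3}2^{jd}e^{-u4^{j-2}}\le C_d\,u^{-d/2}.$$

**Lower bound in Theorem 2.** Let the $X_i$ be i.i.d. uniform on $\{0,\dots,d\}$. Let $\Lambda$ be the probability simplex, and put $f_i(\lambda)=(d+1)\lambda_{X_i}$. By Wilks' theorem for the multinomial, $\ell_n$ converges in distribution to $Y=\chi^2_d/2$. The density of $Y$ is $s^{d/2-1}e^{-s}/\Gamma(d/2)$. Fatou's lemma gives
$$\liminf_n\mathbb EL_n^\theta\ge\mathbb Ee^{\theta Y}=(1-\theta)^{-d/2}.$$

**The integral test.** For $s\ge2$,
$$\mathbb E[L_n;\ \ell_n\le s]\le e\,\mathbb EL_n^{1-1/s}\le C_ds^{d/2}.$$
Splitting the range of $\ell_n$ dyadically gives
$$\mathbb E[L_n\varphi(\ell_n^+)]\le C_d\Big(\varphi(0)+\sum_{j\ge1}\varphi(2^j)2^{jd/2}\Big)\le C_d\Big(\varphi(0)+\int_1^\infty\varphi(s)s^{d/2-1}ds\Big).$$
For the converse, note that $\varphi$ is continuous almost everywhere. In the multinomial example, Fatou's lemma therefore gives
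$$\liminf_n\mathbb E[L_n\varphi(\ell_n^+)]\ge\frac1{\Gamma(d/2)}\int_0^\infty\varphi(s)s^{d/2-1}ds.\qquad\blacksquare$$

**Proof of Corollary 3.** The first upper bound is Theorem 1.

For the first lower bound, take $\Lambda=[-1,1]^d$ and $n=d$. Put $f_i(\lambda)=1+\lambda_i\epsilon_i$, where the $\epsilon_i$ are independent uniform signs. Multiply $f_1$ by $\mathbf 1_E/\alpha'$, where $E$ is an independent event of probability $\alpha'>\alpha$. Then $L_n=2^d/\alpha'$ with probability $\alpha'$. Let $\alpha'\downarrow\alpha$.

For $s>1$, Theorem 2 with $\theta=1-1/s$ gives $\mathbb P(\ell_n\ge s)\le C_ds^{d/2}e^{-s}$. This implies the second upper bound. The multinomial example shows that $s^*(d,\alpha)$ is at least the $(1-\alpha)$-quantile of $Y$, which is $x+(\frac d2-1)\log x+O_d(1)$. $\blacksquare$

## 5. Proof of Theorem 4

We use reverse martingales, as Manole and Ramdas [14] do for convex divergences.

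For a finite set $S\subset\mathbb N$, let $\ell_S=\sup_\lambda\sum_{i\in S}\log f_i(\lambda)$. Fix $m\ge1$ and $\theta\in(0,1)$. For $n\ge m$, the average of $\ell_S$ over the $m$-element subsets of $[n]$ is at least $m\ell_n/n$. By Jensen's inequality,
$$U_n:=\binom nm^{-1}\sum_{S\subset[n],\,|S|=m}e^{\theta\ell_S}\ \ge\ e^{\theta m\ell_n/n}.$$
The U-statistics $(U_n)_{n\ge m}$ form a nonnegative reverse martingale. By Theorem 1 its mean is at most $(1-\theta)^{-d}$. Doob's maximal inequality, optimized over $\theta$, gives
$$\mathbb P\big(\exists n\ge m:\ m\ell_n/n\ge t\big)\le\Psi_d(t)\qquad(t\ge d).\tag3$$

Let $s\ge d+1$ and $b=\lceil s\rceil$. Divide $[e^j,e^{j+1})$ into $b$ intervals whose endpoints have ratio $e^{1/b}$. Suppose $n$ lies in one of these intervals and $m$ is its least integer. Then $\ell_n\ge s$ implies $m\ell_n/n\ge se^{-1/b}\ge s-1$. By (3) and a union bound,
$$\mathbb P\big(\exists n\in[e^j,e^{j+1}):\ \ell_n\ge s\big)\le(s+1)\Psi_d(s-1).$$
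Take $s=s_j$ and sum over $j$. Since $\sum_jw_j=1$, this proves the first claim.

As $j\to\infty$, $\log(1/w_j)\sim\log j$, and hence $s_j\sim\log j$. Since $\alpha$ is arbitrary, $\limsup_n\ell_n/\log\log n\le1$ almost surely.

For optimality, take $f_i(\lambda)=1+\lambda\epsilon_i$ on $[-1,1]$, with independent uniform signs. Pinsker's inequality gives $\ell_n\ge(\sum_{i\le n}\epsilon_i)^2/(2n)$. By the law of the iterated logarithm, the upper limit equals $1$. $\blacksquare$

## 6. Statistical consequences

Let $s_{d,\alpha}\ge d$ solve $\Psi_d(s)=\alpha$. For i.i.d. data, replacing $s_{d,\alpha}$ by the boundary of Theorem 4 makes each test below valid under optional stopping.

**Likelihood ratio tests without splitting.** Let $X_1,\dots,X_n$ be i.i.d. with density $p$. Let $\mathcal Q$ be a convex set of density functions of dimension at most $d$. Let the null hypothesis $\mathcal P_0$ be any set of densities.

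The functions $f_i(q)=q(X_i)/p(X_i)$ form a concave family, whether or not $p\in\mathcal Q$. So for every $n$ and every $p\in\mathcal P_0$,
$$\mathbb P\left(\log\frac{\sup_{q\in\mathcal Q}\prod_iq(X_i)}{\sup_{p_0\in\mathcal P_0}\prod_ip_0(X_i)}\ge s_{d,\alpha}\right)\le\alpha .$$
This covers mixtures of $d+1$ known components, including nulls on the boundary and heavy-tailed likelihood ratios. It also covers a distribution on $d+1$ points that is observed through any known noise or censoring mechanism.

**Moment conditions and vector means.** Let the $X_i$ be independent with values in a known set $\mathcal X$. Suppose $\mathbb E\psi(X_i)=0$, where $\psi:\mathcal X\to\mathbb R^d$. Put $\Lambda=\{\lambda:1+\lambda\cdot\psi(x)\ge0\text{ for all }x\in\mathcal X\}$. Then
$$\mathbb P\Big(\sup_{\lambda\in\Lambda}\sum_i\log\big(1+\lambda\cdot\psi(X_i)\big)\ge s_{d,\alpha}\Big)\le\alpha .$$
This statistic is the dual form of $n\,\mathrm{KL}_{\inf}$, that is, of empirical likelihood with known support. Taking $\psi(x)=x-\mu$ gives a finite-sample confidence region for a bounded vector mean. Moment inequalities $\mathbb E\psi(X_i)\le0$ are handled by also requiring $\lambda\ge0$ coordinatewise.

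**Combining e-values.** Suppose each of $n$ independent studies reports $d+1$ e-values $E_{i0},\dots,E_{id}$, with arbitrary dependence within a study. The weights $\lambda$ in $\prod_i\sum_j\lambda_jE_{ij}$ may be optimized over the simplex after seeing the data. The threshold $\exp(s_{d,\alpha})$ is valid for any number of studies. Also $(1-\theta)^dL_n^\theta$ is itself an e-variable, so it can be used in procedures such as e-BH.

**Size of the confidence set.** Return to a convex model $\mathcal Q$, and suppose $p\in\mathcal Q$. The densities whose log-likelihood is within $s_{d,\alpha}$ of the supremum form a $(1-\alpha)$-confidence set. The next result bounds its size. Write $h^2(q,p)=1-\int\sqrt{qp}$ and $\ell_n(q)=\sum_i\log(q/p)(X_i)$.

**Corollary 10.** With probability at least $1-\delta$, every $q\in\mathcal Q$ satisfies
$$\ell_n(q)+\tfrac1{16}\,n\,h^2(q,p)\le25d+4\log(1/\delta).$$

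Members of the confidence set have $\ell_n(q)\ge-s_{d,\alpha}$. So with probability at least $1-\alpha$, all of them, including any maximum likelihood estimator, satisfy $h^2(q,p)\le C(d+\log(1/\alpha))/n$. Here $C$ is an absolute constant. For related log-free Hellinger rates in mixture models, see [8].

*Proof.* Let $B\subset\mathcal Q$ be convex, with $h(\cdot,p)\ge r$ on $B$. Then $e^{r^2}\sqrt{(q/p)(X_i)}$ is a concave family on $B$. Theorem 1 with $\theta=1/2$ gives
$$\mathbb E\sup_{q\in B}e^{\ell_n(q)/4}\le2^de^{-nr^2/2}.\tag4$$
Put $V(q)=\exp(\ell_n(q)/4+nh^2(q,p)/64)$. By Lemma 6, the shell $\{R\le h(\cdot,p)<2R\}$ is covered by at most $256^d$ balls of radius $R/2$ centred in the shell. On each of these convex balls, $h(\cdot,p)\ge R/2$. By (4), the expected supremum of $V$ over the shell is at most $512^de^{-nR^2/16}$.

Sum over $R=2^{j+2}/\sqrt n$ for $j\ge0$. On the remaining set $\{h(\cdot,p)<4/\sqrt n\}$, use (4) with $r=0$. This gives
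$$\mathbb E\sup_{\mathcal Q}V\le e^{1/4}2^d+512^d\sum_{j\ge0}e^{-4^j}\le512^d .$$
Markov's inequality and $4\log512<25$ finish the proof. $\square$

## 7. The assumptions, and what remains open

**Concavity cannot be weakened to log-concavity.** Let $X$ be uniform on the unit circle, and put $f_1(\lambda)=e^{\lambda\cdot X}/\mathbb Ee^{\lambda\cdot X}$ on $\mathbb R^2$. Taking $\lambda=tX$ with $t\to\infty$ shows that $L_1=\infty$. See [7] for the worst-case behaviour of the likelihood ratio in logistic regression, which is a log-concave model.

**Independence cannot be weakened to sequential validity.** Take $f_i(\lambda)=1+\lambda\epsilon_i$ until $\ell_i$ first reaches $s$, and take $f_i\equiv1$ afterwards. Each $f_i(\lambda)$ has conditional mean $1$ given the past. By the law of the iterated logarithm, $\mathbb P(\ell_n\ge s)\to1$.

Corollary 3 leaves two coefficients undetermined. For fixed $\alpha$ and large $d$, the coefficient of $d$ in the optimal threshold lies between $\log2$ and $1$. For fixed $d$ and small $\alpha$, the coefficient of $\log\log(1/\alpha)$ lies between $d/2-1$ and $d/2$. The constant $C_d$ from the proof of Theorem 2 is large, so Theorem 1 is the bound to use in practice.

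## References

1. R. Agrawal. Finite-sample concentration of the multinomial in relative entropy. *IEEE Trans. Inform. Theory* 66, 2020.
2. S. Agrawal, W. M. Koolen, S. Juneja. Optimal best-arm identification methods for tail-risk measures. *NeurIPS*, 2021.
3. J. O. Berger, L. R. Pericchi. The intrinsic Bayes factor for model selection and prediction. *J. Amer. Statist. Assoc.* 91, 1996.
4. C. Blier-Wong, R. Wang. Improved thresholds for e-values. arXiv:2408.11307.
5. A. Blum, A. Kalai. Universal portfolios with and without transaction costs. *Machine Learning* 35, 1999.
6. S. Boucheron, P. Massart. A high-dimensional Wilks phenomenon. *Probab. Theory Related Fields* 150, 2011.
7. H. Chardon, R. Pathak, N. Zhivotovskiy. Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
8. S. Compton, G. Lugosi, J. Mourtada, J. Qian, N. Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.
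9. T. M. Cover, E. Ordentlich. Universal portfolios with side information. *IEEE Trans. Inform. Theory* 42, 1996.
10. F. Dai, A. Prymak. Optimal polynomial meshes exist on any multivariate convex domain. arXiv:2205.14111.
11. M. Dubiner. The theory of multi-dimensional polynomial approximation. *J. Anal. Math.* 67, 1995.
12. F. R. Guo, T. S. Richardson. Chernoff-type concentration of empirical probabilities in relative entropy. *IEEE Trans. Inform. Theory* 67, 2021.
13. E. Hazan, A. Agarwal, S. Kale. Logarithmic regret algorithms for online convex optimization. *Machine Learning* 69, 2007.
14. T. Manole, A. Ramdas. Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Trans. Inform. Theory* 69, 2023.
15. J. Ming, A. Ramdas, Y. Shen, R. Wang, I. Waudby-Smith. Combining e-values using demi-supermartingales. arXiv:2603.10329.
16. E. Ordentlich, T. M. Cover. The cost of achieving the best portfolio in hindsight. *Math. Oper. Res.* 23, 1998.
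17. V. Strassen. The existence of probability measures with given marginals. *Ann. Math. Statist.* 36, 1965.
18. V. Spokoiny. Parametric estimation. Finite sample theory. *Ann. Statist.* 40, 2012.
19. L. Wasserman, A. Ramdas, S. Balakrishnan. Universal inference. *Proc. Natl. Acad. Sci. USA* 117, 2020.
20. S. S. Wilks. The large-sample distribution of the likelihood ratio for testing composite hypotheses. *Ann. Math. Statist.* 9, 1938.
21. W. H. Wong, X. Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* 23, 1995.
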